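\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\begin{document}
\title{Deciding global existence for three-dimensional semilinear parabolic PDEs is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study how expensive any method for proving global existence must be. For scalar equations of Swift-Hohenberg or Ohta-Kawasaki type on the three-dimensional torus, with constant coefficients and a polynomial nonlinearity given as input, we prove that it is PSPACE-hard to distinguish convergence to a stable equilibrium from finite-time blow-up. This holds even when all initial data in a ball of inverse-polynomial radius share the same fate. For coercive energies, predicting the selected pattern is PSPACE-hard as well. Consequently, unless $\mathrm{NP}=\PSPACE$, these behaviors do not always have proofs of polynomial size, computer-assisted or otherwise. The main tool is a polynomial-time algorithm which realizes any Taylor polynomial in the reduced energy of such an equation. We also show that a robust finite-time version of the problem is PSPACE-complete.
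\end{abstract}

\section{Introduction}

Given a parabolic partial differential equation (PDE) and an initial condition far from equilibrium, one wants to know whether the solution exists for all time and which pattern it selects. Duchesne, Lessard and Takayasu \cite{DLT} gave a computer-assisted approach to these questions for scalar equations with polynomial nonlinearities in up to three dimensions. They integrate the solution rigorously until it enters a trapping region. The cost grows with the length of the transient, and one may ask whether a better method could avoid it. The equations are scalar, homogeneous gradient flows, so it is reasonable to hope that a Lyapunov functional or a topological argument could always give a short proof.

In this paper, we show that no such method exists, unless standard complexity classes collapse. We consider
\begin{equation}\label{eq:PDE}
u_t=-(\Delta+\lambda)^2u+(-\Delta)^qN(u),\qquad x\in(\R/2\pi\Z)^3,
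\end{equation}
where $q\in\{0,1\}$ and $N$ is an odd polynomial. Once the linear term of $N$ is moved to the linear part, \eqref{eq:PDE} belongs to the class of \cite{DLT}. Up to scaling, cubic $N$ gives the Swift-Hohenberg equation for $q=0$ and the Ohta-Kawasaki equation for $q=1$.

All functions are even in each variable, and have mean zero if $q=1$. We write $\langle\cdot\rangle$ for the mean over the torus and work in the Banach algebra with norm $\|u\|=\sum_k|\hat u_k|$. With $W'=-N$, equation \eqref{eq:PDE} is the $H^{-q}$ gradient flow of
\[
\cE(u)=\tfrac12\big\langle|(-\Delta)^{-q/2}(\Delta+\lambda)u|^2\big\rangle+\langle W(u)\rangle .
\]
An \emph{instance} consists of an integer $\lambda>0$, a polynomial $N$ and a cosine polynomial $u_0$, both with rational coefficients. The coefficients are written in binary. The number $\lambda$, the degree and the frequencies are written in unary, so an instance cannot hide exponentially many active modes.

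\begin{thm}[\bf Hardness of global existence and of pattern selection]\label{thm:main}
Fix $q\in\{0,1\}$ and a decision problem in $\PSPACE$. There is a polynomial-time algorithm which maps each input of the problem to an instance $(\lambda,N,u_0)$ and a polynomially bounded integer $R$, such that every solution of \eqref{eq:PDE} with $\|u(0)-u_0\|\le 1/R$ behaves as follows.
\begin{itemize}
\item[\rm(i)] If the answer is no, then $u$ is global, satisfies $\|u(t)\|_\infty\le2$, and converges to a linearly stable equilibrium.
\item[\rm(ii)] If the answer is yes, then $u$ blows up in finite time.
\end{itemize}
Alternatively, the algorithm can return an $N$ with negative leading coefficient. Then all solutions are global, {\rm(i)} still holds, and in case {\rm(ii)} one has $\|u(t)\|_\infty>5/2$ for all large $t$.
\end{thm}

\begin{cor}[\bf No short proofs]\label{cor:proofs}
Assume $\mathrm{NP}\ne\PSPACE$, and fix a sound proof system whose proofs can be checked in polynomial time. Then no polynomial in the size of the instance bounds the length of a shortest proof of global existence for all instances satisfying {\rm(i)}. The same holds for proofs of blow-up.
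\end{cor}

Indeed, such a bound would place a PSPACE-complete problem, or its complement, in NP. For a computer-assisted proof, the length includes the record of the computation.

The approach of \cite{DLT} has recently been made more efficient and extended by van den Berg and Breden \cite{BB} and by Lessard and Takayasu \cite{LT}. Corollary~\ref{cor:proofs} is a worst-case limit on all such improvements. PSPACE-hardness is known for Lipschitz ordinary differential equations \cite{Ka} and for homotopy methods \cite{GPS}, and the complexity of linear evolution PDEs is studied in \cite{KPSZ}. The closest result for gradient-like dynamics is due to \v S\'ima and Orponen \cite{SO}, who simulate polynomial-space machines by continuous-time symmetric Hopfield networks. There the couplings can be set individually, while in \eqref{eq:PDE} they must all come from one function of one variable. The realization of prescribed dynamics in scalar parabolic equations goes back to Pol\'a\v cik and his collaborators \cite{Po,DP}. Those constructions use $x$-dependent or gradient-dependent nonlinearities, often on specially chosen domains, and do not address computational cost.

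Our contribution has three parts. First, we realize any Taylor polynomial of fixed degree, in any number of variables and to exponential accuracy, in the reduced energy of \eqref{eq:PDE}, at polynomial cost. The idea is to make the peaks of a periodic pattern slightly unequal, so that $N$ can tell them apart by their heights. An arithmetic property of the sphere $|k|^2=3p^2$ then allows the peaks to control the Fourier modes one at a time. Second, we design a potential which funnels a ball of initial data into an exponentially small region, runs a computation there, and amplifies its result to blow-up. Third, we prove a matching upper bound for a robust finite-time problem.

\begin{rem}
The degree of $N$ grows polynomially with the input, and its coefficients are prescribed to polynomially many bits. Theorem~\ref{thm:main} makes no claim about the fixed cubic equations.
\end{rem}

Section~\ref{sec:real} contains the realization theorem. Section~\ref{sec:comp} constructs the potential and analyzes its approximate gradient trajectories. Theorem~\ref{thm:main} is proved in Section~\ref{sec:PDE}, and the completeness result in Section~\ref{sec:upper}.

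\section{Realization of potentials on the critical eigenspace}\label{sec:real}

Fix an integer $r\ge2$; exponents written $O(1)$ may depend on $r$. Real numbers occurring in the algorithms are evaluated to as many bits as needed. Comparisons with thresholds may be decided either way within a small tolerance, for which the estimates leave room.

Given $n\ge2$, let $p$ be the least prime with
\[
p\equiv-1\pmod{48!},\qquad p>(2r)^2(2n)^{4r}.
\]
By the prime number theorem for arithmetic progressions, $p=n^{O(1)}$. Put $\lambda=3p^2$ and $\cS=\{k\in\Z^3:|k|^2=\lambda\}$. Since $\lambda\equiv3\pmod 8$, all coordinates of points of $\cS$ are odd. The classical formula for sums of three squares \cite{HS} gives
\[
|\cS|=8\big(p+1-\big(\tfrac{-3}{p}\big)\big)=8(p+2).
\]
Let $\cS^+$ be the part of $\cS$ in the positive octant. The kernel $E$ of $\Delta+\lambda$ has the orthonormal basis $\phi_k=\sqrt8\prod_i\cos k_ix_i$, $k\in\cS^+$. We write $|v|=\langle v^2\rangle^{1/2}$ on $E$ and note that $\|v\|_\infty\le\|v\|\le p|v|$. Set
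\[
\phi=\cos px_1\cos px_2\cos px_3 .
\]
In Lemma~\ref{lem:grid} we select $n$ basis vectors, the first being $\sqrt8\phi$. We write $v=(y,z)$, where $y=(y_0,\dots,y_{n-1})$ are the selected coordinates and $z$ the remaining ones.

\begin{thm}[\bf Realization in polynomial time]\label{thm:real}
Let $\theta\in(0,1/100]$, let $b\ge1$ be an integer, and let $V$ be a rational polynomial on $\R^n$ of degree at most $r$, with coefficients bounded by $1/\theta$. There exist an even rational polynomial $H$, a function $u_*\in E$ with $|u_*-\phi|\le\theta$, numbers $\rho,c\in(0,\theta]$, and a map $\Theta$ from the unit ball of $E$ to $E$ with $\|\Theta-\mathrm{Id}\|_{C^2}\le\theta$, such that
\begin{equation}\label{eq:normal}
\big\langle H(u_*+\rho\Theta(y,z))\big\rangle=\mathrm{const}+c\big(V(y)+\cR(y)\big)+\tfrac12|z|^2,
\end{equation}
where
\begin{equation}\label{eq:rem}
|D^j\cR(y)|\le2^{-b}+\theta|y|^{r+1-j},\qquad j=0,1,2.
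\end{equation}
The numbers $\deg H$, $\|H\|_{C^2[-4,4]}$, $1/\rho$ and $1/c$ are at most $K=(n/\theta)^{O(1)}$, independently of $V$ and $b$. One can compute $H$, and evaluate $u_*$, $\rho$ and $\Theta(y,0)$ to $b$ bits, in time polynomial in $n$, $1/\theta$, $b$ and the bit length of $V$.
\end{thm}

\subsection{Lattice points and grid functionals}

In this subsection, congruences are modulo $p$.

\begin{lem}\label{lem:arith}
Let $k,l,l'\in\cS$ with $k\not\equiv0$. If $l+l'\equiv2k$, then $l=l'=k$.
\end{lem}

\begin{proof}
By quadratic reciprocity, $-1$ is a non-residue and $1,\dots,48$ are residues. If $m\in\Z^3$ and $0<|m|^2\le48$, the plane $m^\perp\subset\mathbb F_p^3$ has discriminant $|m|^2$, and $-|m|^2$ is not a square. This plane therefore contains no nonzero isotropic vector. Since $k$ is isotropic,
\begin{equation}\label{eq:aniso}
k\cdot m\not\equiv0\qquad\text{whenever }0<|m|^2\le48 .
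\end{equation}

From $0\equiv|l'|^2\equiv|2k-l|^2$ we get $k\cdot l\equiv0$. A nondegenerate ternary form has no totally isotropic plane, so $l\equiv tk$ for an integer $t$. Then $p^2$ divides $|l-tk|^2=3p^2(1+t^2)-2t\,k\cdot l$. Thus $p^2$ divides $k\cdot l$ unless $l\equiv0$. The same holds for $l'$.

If $l'\equiv0$, then $l\not\equiv0$ and $l-2k=pm$ with $0<|m|^2\le27$. Taking the product with $k$ gives $k\cdot m\equiv0$, which contradicts \eqref{eq:aniso}. By symmetry, neither $l$ nor $l'$ is congruent to zero. Now write $l+l'-2k=pm$. Then $|m|^2\le48$ and $k\cdot m\equiv0$, so $m=0$. Strict convexity of the ball gives $l=l'=k$.
\end{proof}

Let $G$ be the grid of the $p^3$ points of $\frac{2\pi}{p}\Z^3$ in the torus. A \emph{grid functional} is a function on $E$ of the form
\[
\Phi(v)=\sum_{x\in G}\Phi_x(v(x)),
\]
where each $\Phi_x$ is a real polynomial of degree at most $r$.

\begin{lem}\label{lem:grid}
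The $n$ basis vectors can be selected so that $\Phi_0(v)=\frac12|z|^2$ is a grid functional and, for each multi-index $\alpha$ with $1\le|\alpha|\le r$, some grid functional $\Phi_\alpha$ satisfies $\Phi_\alpha(y,0)=y^\alpha$. Their coefficients are of size $n^{O(1)}$ and computable in polynomial time.
\end{lem}

\begin{proof}
Let $v=\sum v_k\phi_k$. Every $k\in\cS^+$ other than $(p,p,p)$ satisfies $k\not\equiv0$. Expanding in exponentials and applying Lemma~\ref{lem:arith} to the eight reflections of $k$, we find
\[
p^{-3}\sum_{x\in G}8\cos(2k_1x_1)\cos(2k_2x_2)\cos(2k_3x_3)\,v(x)^2=v_k^2 .
\]
Summing over the unselected $k$ gives $\Phi_0$.

A point of $\cS^+$ is determined by $(k_1,k_2)$, and $\cS^+$ is invariant under permutations. Hence $k_1$ takes at least $\sqrt p$ values. They are odd and lie in $(0,2p)$, so they are distinct modulo $p$. Choose $n-1$ points of $\cS^+$ whose first coordinates $\kappa_i$ satisfy
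\[
\textstyle\sum_i m_i\kappa_i\not\equiv0\qquad\text{whenever }0<\sum_i|m_i|\le2r .
\]
This can be done greedily, since each step excludes at most $2r(2n)^{2r}<\sqrt p$ residues. For $z=0$ we have
\[
v(t,0,0)=\sqrt8\,y_0+\sqrt2\sum_{i\ge1}y_i\big(e^{\mathrm i\kappa_it}+e^{-\mathrm i\kappa_it}\big).
\]
Let $m\in\Z^{n-1}_{\ge0}$ and $\sum m_i\le j\le r$. The mean of $\cos((m\cdot\kappa)t)\,v(t,0,0)^j$ over $t\in\frac{2\pi}p\Z/2\pi\Z$ is a homogeneous polynomial of degree $j$ with bounded coefficients. It contains $y_0^{j-\sum m_i}\prod y_i^{m_i}$ with coefficient at least $1$, and its other monomials have a smaller exponent of $y_0$. Induction on this exponent yields every $\Phi_\alpha$ in at most $r+1$ steps.
\end{proof}

\subsection{From grid functionals to homogeneous nonlinearities}

\begin{lem}\label{lem:approx}
Given $\eta\in(0,1)$, one can compute $u_*\in E$ and $\rho>0$, with $|u_*-\phi|\le\eta$ and $\rho\le\eta$, such that the following holds. For each grid functional $\Phi$ with coefficients bounded by $1/\eta$, one can compute an even rational polynomial $H$ with
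\[
\big\|\langle H(u_*+\rho v)\rangle-\Phi(v)\big\|_{C^{r+3}(|v|\le3)}\le\eta .
\]
The running time, $1/\rho$, $\deg H$ and $\|H\|_{C^2[-4,4]}$ are $(p/\eta)^{O(1)}$.
\end{lem}

\begin{proof}
We use two small parameters $\nu$ and $\delta$, chosen in this order as powers of $\eta/p$.

\emph{Labelling the peaks.} Let $e_x\in E$ represent evaluation at $x\in G$. List the unit vectors $d_i=(e_x-e_{x'})/|e_x-e_{x'}|$ over the pairs with $|e_x-e_{x'}|\ge\nu$. Following Bang's argument for the plank problem \cite{Bang}, start with any $w=\sum s_id_i$, $s_i=\pm1$, and flip $s_i$ whenever $s_i\,w\cdot d_i<1/2$. Each flip increases $|w|^2$ by more than $1$, and $|w|\le p^6$. The process therefore stops after at most $p^{12}$ flips. At that point
\begin{equation}\label{eq:bang}
|e_x-e_{x'}|\le3|w(x)-w(x')|+2\nu\qquad\text{for all }x,x'\in G .
\end{equation}

Sort the values $w(x)$ and cut the list at each gap longer than $\nu$. This divides $G$ into clusters $C$. Choose $x_C\in C$ and put $\nu'=\nu/(12p)$. For $x\in C$, the offset $t_x=(w(x)-w(x_C))/\nu'$ satisfies $|t_x|\le12p^4$, and \eqref{eq:bang} gives $|e_x-e_{x_C}|\le5p^3\nu$. The equation
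\[
\sum_{x\in C}\psi_C(t_x+t)=\sum_{x\in C}\Phi_x(t)
\]
is a triangular system of size $r+1$ for a polynomial $\psi_C$. Its solution has coefficients at most $p^{O(1)}/\eta$, uniformly in $\nu$.

Let $\Psi$ be a compactly supported $C^{r+7}$ spline which equals $\psi_C((\,\cdot-w(x_C))/\nu')$ within distance $\nu/4$ of the interval spanned by $w(C)$, for each $C$. Its support and its norm can be taken polynomially bounded. For $|v|\le3$ we have $\nu'|v(x)|\le\nu/4$, so
\[
\sum_{x\in G}\Psi\big(w(x)+\nu'v(x)\big)=\sum_C\sum_{x\in C}\psi_C\big(t_x+v(x)\big).
\]
This expression and $\Phi(v)$ become equal if each $v(x)$ is replaced by $v(x_C)$. They therefore differ by at most $p^{O(1)}\nu/\eta$ in $C^{r+3}$. We fix $\nu$ so that this is at most $\eta/3$.

\emph{Localizing at the peaks.} Define
\[
h(s)=\frac1{4\pi^2}\int_\R\Psi''(s-\tau^2/2)\,d\tau,\qquad
\tilde H(u)=\pi^3p^3\delta^{-3/2}\,h\Big(\frac{|u|-1}{\delta}\Big).
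\]
The function $h$ vanishes to the left of the support of $\Psi$ and has polynomially bounded $C^{r+5}$ norm. Polar coordinates in $\R^4$ give
\begin{equation}\label{eq:abel}
\int_{\R^3}h(s-|\xi|^2/2)\,d\xi=\int_0^\infty t\,\Psi''(s-t)\,dt=\Psi(s).
\end{equation}
Let $f\in E$ with $|f|\le p^7$. Since all frequencies are odd, $|\phi+\delta f|$ is $\pi$-periodic in each variable. Modulo $\pi\Z^3$, the maximum points of $|\phi|$ are exactly the points of $G$. The function $\tilde H(\phi+\delta f)$ vanishes away from these points, and hence
\[
\langle\tilde H(\phi+\delta f)\rangle=\sum_{x\in G}\int h\Big(\frac{\prod_i\cos(\sqrt\delta\,\xi_i)-1}{\delta}+f\big(x+\sqrt\delta\,\xi/p\big)\Big)d\xi .
\]
The integrals are over a ball whose radius is polynomially bounded and independent of $\delta$. By Taylor's formula and \eqref{eq:abel}, the right side equals $\sum_x\Psi(f(x))$ up to $\sqrt\delta\,(p/\eta)^{O(1)}$, and the same holds for its first $r+3$ derivatives in $f$. We fix $\delta\le\eta p^{-6}$ so that this error is at most $\eta/3$, and put $u_*=\phi+\delta w$ and $\rho=\delta\nu'$.

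\emph{Passing to a polynomial.} The Bernstein polynomial of degree $J$ of $\tilde H$ on $[-4,4]$ is even, and approximates $\tilde H$ in $C^{r+3}$ within $O(J^{-1/2}\|\tilde H\|_{C^{r+4}})$. A polynomially large $J$, followed by rounding, gives $H$.
\end{proof}

\subsection{Exact matching of the Taylor coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Here $K_0$ denotes bounds of size $n^{O(1)}$ which do not depend on the small number $\mu$ chosen below. Apply Lemma~\ref{lem:approx} to $\Phi_0$ and the $\Phi_\alpha$ with $\eta=\mu^2$, obtaining $H_0$ and $H_\alpha$. For $a=(a_\alpha)$ with $|a|\le\mu$, put $H^a=H_0+\sum a_\alpha H_\alpha$. On $|y|,|z|\le2$,
\[
I(a,y,z):=\langle H^a(u_*+\rho v)\rangle=\tfrac12|z|^2+\sum a_\alpha\Phi_\alpha(v)+O(K_0\mu^2),
\]
where the error is measured in $C^{r+3}$ jointly in $(a,v)$.

When $K_0\mu$ is small, $I$ is uniformly convex in $z$. By the implicit function theorem, its minimizer $z_*(a,y)$ satisfies $\|z_*(a,\cdot)\|_{C^{r+2}}\le K_0\mu$. Put $\bar I(a,y)=I(a,y,z_*(a,y))$. In $C^{r+1}$ with respect to $y$, we have $\bar I(0,y)=O(K_0\mu^2)$ and
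\[
\partial_{a_\alpha}\bar I(a,y)=(\partial_{a_\alpha}I)(a,y,z_*)=y^\alpha+O(K_0\mu).
\]
Let $\mathcal J(a)$ be the vector of Taylor coefficients of $\bar I(a,\cdot)$ at $y=0$ of orders $1,\dots,r$. It follows that
\begin{equation}\label{eq:J}
\|D\mathcal J-\mathrm{Id}\|\le K_0\mu,\qquad|\mathcal J(a)-a|\le K_0\mu^2,\qquad|D_y^{r+1}\bar I|\le K_0\mu^2 .
\end{equation}

Now fix $K_0\ge4(n+1)^r$ large enough for all estimates in this proof, and set $\mu=\theta^2/K_0^2$ and $c=\theta\mu/K_0$. Let $\hat V$ be the vector of nonconstant coefficients of $V$, so that $|c\hat V|\le\mu/4$. By \eqref{eq:J}, the map $a\mapsto a-\mathcal J(a)+c\hat V$ sends the ball $|a|\le\mu$ into the ball $|a|\le\mu/2$, with Lipschitz constant at most $1/2$. Polynomially many rounded iterations give a rational $a$ with $|\mathcal J(a)-c\hat V|\le2^{-b}c/K_0$. Take $H=H^a$, and define $\cR$ by $\bar I=\mathrm{const}+c(V+\cR)$ and $\cR(0)=0$. Since $K_0\mu^2=c\theta$, Taylor's formula gives \eqref{eq:rem}.

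Each iteration takes polynomial time. A derivative of $I$ at a given point is the mean of a product of cosine polynomials in three variables, of polynomial total degree. The minimizer $z_*$ is found by the contraction $z\mapsto z-\nabla_zI$. The Taylor coefficients of $\bar I$ then follow by implicit differentiation of bounded order.

Finally, write $I(a,y,z_*+z')=\bar I+\frac12z'\cdot Q(y,z')z'$, where $Q=2\int_0^1(1-t)I_{zz}(a,y,z_*+tz')\,dt$. Then $\|Q-\mathrm{Id}\|_{C^2}\le K_0\mu$. Thus $(y,z_*+z')\mapsto(y,Q^{1/2}z')$ is $C^2$-close to the identity. Its inverse $\Theta$ satisfies \eqref{eq:normal} and $\Theta(y,0)=(y,z_*(a,y))$.
\end{proof}

\section{Encoding a computation in a potential}\label{sec:comp}

\subsection{From reversible circuits to a quadratic map}

A \emph{gate} flips one target bit if all of its control bits equal $1$. It has at most two controls, both different from the target. Given a circuit $\mathcal C$ made of such gates and an integer $m$ in unary, we call the first bit of $\mathcal C^{2^m}(0,\dots,0)$ the \emph{output}. It is standard that computing the output is PSPACE-complete; see \cite{Be,Ep}. Indeed, Bennett's recursive simulation turns a polynomial-space computation into a sequence of $2^m$ gates or idle steps on polynomially many bits, whose $i$-th member is computable in polynomial time. One pass of $\mathcal C$ applies the gate designated by a counter and increments the counter.

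The next lemma is an algebraic form of the hardness of path following \cite{GPS}. Storing discrete information in the branches of square roots is familiar from dynamic geometry \cite{RK}.

\begin{lem}\label{lem:machine}
From $(\mathcal C,m)$ one can compute in polynomial time a rational quadratic map $P:\R^\ell\to\R^\ell$ and an integer $B\ge\ell$, written in binary and bounding the coefficients of $P$, with the following property. There is a smooth map $\Gamma:\{|e|\le10\}\to\R^\ell$ with
\[
P(\Gamma(e))=e,\qquad|\Gamma|\le B,\qquad|D\Gamma|\le B,
\]
such that $\Gamma(e^0)=0$ for some unit vector $e^0$. The point $Y^*=\Gamma(0)$ satisfies $|Y^*|\ge1$, and $Y^*_1$ is the output.
\end{lem}

\begin{proof}
Let $\mathcal C$ have $J$ gates, and divide $\R/2\pi\Z$ into $J$ equal consecutive arcs starting at $0$. Put $\gamma_j(\psi)=e^{\mathrm iJ\psi}-1$ on the $j$-th arc and $\gamma_j=0$ elsewhere. With one complex unknown $\zeta_i$ per bit, consider
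\begin{equation}\label{eq:bits}
(1-2\zeta_i)^2=1+\sum_{j\text{ with target }i}\gamma_j(\psi)\prod_{i'\text{ control of }j}\zeta_{i'} .
\end{equation}
Follow the solution which starts from $\zeta=0$ at $\psi=0$. On the $j$-th arc only the target of gate $j$ can move. It moves exactly when all controls equal $1$, and then $1-2\zeta_i$ makes half a turn, so the bit flips. The solution thus exists for all real $\psi$ and equals $\mathcal C^t(0)$ at $\psi=2\pi t$, $t\in\Z$. Along it, the Jacobian has diagonal entries of modulus $4$ and at most two other nonzero entries. These lie in one row and have modulus at most $2$. So the inverse Jacobian has norm at most $1/2$ in the maximum norm.

Using Fej\'er means, replace the $\gamma_j$ by trigonometric polynomials of polynomial degree which have rational real and imaginary coefficients and vanish at $0$, with total uniform error at most $10^{-4}$. By the contraction principle, the new system has a unique solution within $1/100$ of the old one. It depends smoothly on $\psi$, it is unchanged on $2\pi\Z$, and its inverse Jacobian has norm at most $1$.

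Put $\psi=2^{m+3}\arctan t$, so that $t=1$ corresponds to $2^m$ passes. Then $e^{\mathrm i\psi}=\omega^{2^{m+2}}$, where $(1-\mathrm it)\omega=1+\mathrm it$. Introduce unknowns for $\omega$, its repeated squares, the required positive powers of $e^{\mathrm i\psi}$, and the products of pairs of controls. Negative powers are complex conjugates. This gives a real quadratic system $P_0(t,Y')=0$ with $\ell-1$ equations and $Y'\in\R^{\ell-1}$, together with a bounded solution curve $Y'(t)$.

The auxiliary equations are triangular, and eliminating them returns the Jacobian of \eqref{eq:bits}. Hence $|\det\partial_{Y'}P_0|\ge1$ along the curve. By Cramer's rule, the inverse of $\partial_{Y'}P_0$ is at most exponentially large for $|t|\le11$. The contraction principle now provides an explicit, exponentially large $B_0$ such that $B_0P_0(t,Y')=e'$ has a unique solution near $Y'(t)$ for $|t|\le11$ and $|e'|\le10$. This solution is smooth, with exponentially bounded first derivatives. Take $P=(t-1,B_0P_0)$, translate the rational point $(0,Y'(0))$ to the origin, and list $\operatorname{Re}\zeta_1$ first among the unknowns.
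\end{proof}

The set $\cU=\Gamma(\{|e|<10\})$ is open and contains $0$, and $|P|=10$ on $\partial\cU$.

\subsection{The potential and the choice of parameters}

We apply Theorem~\ref{thm:real} with $r=10$, $n=\ell+2$ and $\theta=p^{-40}$. This fixes the polynomial bound $K\ge1/\theta$. Put $L=p^{20}$. Next let $\Lambda$ be a sufficiently high fixed power of $KB$, and let $1/\sigma$ be a power of two comparable to a sufficiently high fixed power of $\Lambda$. Put $\beta=2^{-b}=\sigma^{100}$. All these numbers have polynomially many bits. We write $o(1)$ for quantities which these choices, and the bound $p>10^{60}$, make negligible compared with the absolute constants below. The letter $C_1$ denotes fixed powers of $KB$, so that $C_1/\Lambda=o(1)$.

Write $y=(\bar y,\chi)\in\R^{\ell+1}\times\R$ and introduce scaled variables by
\[
\bar y=(\sigma^2s,\sigma Y),\qquad\chi=\sigma\tau,\qquad z=(2c\sigma^{10})^{1/2}Z .
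\]
In particular $y_0=\sigma^2s$. Define
\begin{align*}
g(Y)&=|P(Y)|^2+\frac{(Y_1-1)^2}{2B^2},\\
V_0(s,Y)&=\Lambda\big(|P(Y)|^2+s^2g(Y)\big)-s-s^5+L|Y|^{10},\\
V(y)&=\sigma^{10}V_0(s,Y)+L\chi^{10}+\chi^2|\bar y|^2 .
\end{align*}
The terms in $\chi$ form the funnel, and $|P|^2$ runs the computation. The term $s^2g$ is a barrier which disappears at $Y^*$ exactly when the output is $1$.

Give $s$ weight $2$ and each $Y_i$ weight $1$. Apart from $-s^5+L|Y|^{10}$, all monomials of $V_0$ have weight at most $8$, so their coefficients in $V$ carry a factor $\sigma^2$. The coefficients of $V$ are therefore bounded by $1/\theta$, and Theorem~\ref{thm:real} yields $H,u_*,\rho,c,\Theta$.

Compute a rational $A$ within $\rho/100$ of $\|u_*\|_\infty+\rho/2$; note that $A=1+o(1)$. Let $M$ be an even integer which is a sufficiently high fixed power of $2Kb$. For $v\in E$, set
\[
\cT(v)=\langle(v/A)^M\rangle,\qquad F(v)=\langle H(v)\rangle-\cT(v).
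\]
In the coordinates $\xi=(y,z)$, $|\xi|\le1$, given by $v=u_*+\rho\Theta(\xi)$, we have
\begin{align}
&\|\cT\|_{C^2}\le c\beta&&\text{on }|\xi|\le1/(8p),\label{eq:T1}\\
&\partial_{y_0}\cT\ge-c\beta&&\text{on }|\xi|\le1,\label{eq:T2}\\
&\cT\ge1&&\text{if $y_0\ge1/2$ and the other coordinates have norm at most }p^{-3/2}.\label{eq:T3}
\end{align}
Indeed, in \eqref{eq:T1} we have $\|v\|_\infty\le A-\rho/4$. For \eqref{eq:T2}, both $v$ and $\partial_{y_0}v/(\sqrt8\rho)$ equal $\phi+o(1)$, so $v^{M-1}\partial_{y_0}v\ge0$ wherever $|v(x)|\ge1/2$. In \eqref{eq:T3}, evaluation at a maximum point of $u_*$ gives $\|v\|_\infty\ge\|u_*\|_\infty+\rho$. Hence $v/A\ge1+\rho/5$ on a set of inverse-polynomial measure.

\subsection{Trapping and escape}

Let $u_0\in E$ be the point with coordinates $\bar y=0$, $\chi=\theta$, $z=0$.

\begin{thm}[\bf Dichotomy for approximate trajectories]\label{thm:ODE}
Let $v(t)$ be a Lipschitz curve in $E$ with $|v(0)-u_0|\le K^{-9}$, which satisfies $|\dot v+\nabla F(v)|\le\beta^3$ as long as $\|v\|_\infty\le7/2$.
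\begin{itemize}
\item[\rm(i)] If the output is $0$, then $\|v(t)\|_\infty\le3/2$ for all $t$. Moreover, $v$ eventually stays in a compact set on which $|\nabla F|\le\beta^3$ implies $D^2F\ge c\sigma^{10}/2$.
\item[\rm(ii)] If the output is $1$, then $\|v\|_\infty$ reaches $7/2$ before the time $\beta^{-5}+4^M$.
\end{itemize}
\end{thm}

\begin{proof}
We subtract the constant in \eqref{eq:normal} from $F$ and, until the last step, take gradients with respect to $\xi$. Call a point \emph{regular} if $|\nabla F|\ge\beta^2$. At regular points
\begin{equation}\label{eq:descent}
\rho^2\dot\xi=-\nabla F+o(|\nabla F|),\qquad-\dot F\ge\tfrac12|\nabla F||\dot\xi|\ge\tfrac14\beta^4 .
\end{equation}

\medskip\noindent{\bf The funnel.} Put $\Xi=c\chi^2|\bar y|^2+\frac12|z|^2$. The curve starts in the region
\[
\sigma\le\chi\le2\theta,\qquad\Xi\le c\chi^{10},
\]
in which $|\bar y|\le\chi^4$. A monomial of $\sigma^{10}V_0$ of weight $w\le8$ and degree $j\ge1$ has gradient at most $C_1\Lambda\sigma^{10-w}\chi^{4j-4}$. Since $w\le2j$ and $\sigma\le\chi$, this is at most $C_1\Lambda\sigma^2\chi^6$. Together with \eqref{eq:rem} and \eqref{eq:T1}, this gives
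\[
\nabla(F-\Xi)=o(c\chi^6),\qquad F=c\Lambda\sigma^{10}+c\chi^{10}(L+O(1)),\qquad\partial_\chi F\ge c\chi^9 .
\]
All points of the region are regular, so $F$ decreases and $\chi$ cannot reach $2\theta$. On the face $\Xi=c\chi^{10}$ we have $|\nabla\Xi|^2\ge4c\chi^2\Xi=4c^2\chi^{12}$. By \eqref{eq:descent}, $\Xi-c\chi^{10}$ strictly decreases there. The curve must therefore reach $\chi=\sigma$. At that time $|s|\le\sigma^2$, $|Y|\le\sigma^3$, $\tau=1$ and $|Z|\le1$. In particular $Y\in\cU$, and the scaled energy $\cV=F/(c\sigma^{10})$ is less than $2\Lambda$.

\medskip\noindent{\bf The inner region.} With $\varkappa=\sigma^2s^2+|Y|^2$, we have
\begin{equation}\label{eq:scaled}
\cV=V_0(s,Y)+L\tau^{10}+\sigma^{-6}\tau^2\varkappa+|Z|^2+\mathrm{Err},\qquad\mathrm{Err}=\sigma^{-10}(\cR-\cT/c).
\end{equation}
The curve is now in
\[
\cI=\{\,|s|^5\le68\Lambda,\ Y\in\overline{\cU},\ |\tau|\le\Lambda,\ |Z|\le\Lambda\,\}.
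\]
On $\cI$, the term $\mathrm{Err}$ is $o(1)$ in $C^2$ with respect to the scaled variables, and
\[
|\partial_\tau\mathrm{Err}|\le\sigma^{80}+\sigma(\tau^2+\varkappa)^5 .
\]
If $|\tau|\ge\sigma^6$, the remaining part of $\partial_\tau\cV$ has modulus at least $10|\tau|^9+2\varkappa$. Then $|\partial_\tau\cV|\ge\sigma^{54}$ and the point is regular. Hence
\begin{equation}\label{eq:nonreg}
|\tau|\le\sigma^6,\qquad Z=o(1),\qquad\nabla V_0=o(1)\qquad\text{at non-regular points of }\cI .
\end{equation}
We test $\nabla_YV_0$ against the vector $X=D\Gamma(P)P$, which satisfies $|X|\le B|P|$ and $X\cdot\nabla|P|^2=2|P|^2$. We also use $|Y-Y^*|\le B|P|$ on $\overline\cU$.

\medskip\noindent{\bf Output $0$: a trapping region.} Here $|Y_1|\le B|P|$, so $g\ge1/(3B^2)$ on $\overline\cU$. Consider a non-regular point of $\cI$ with $|s|\le4B$. The condition $\partial_sV_0=o(1)$ gives $|s|\le C_1/\Lambda$. Then $\Lambda s^2\nabla g=o(1)$, and testing against $X$ gives $|P|\le C_1/\Lambda$. So $(s,Y)$ is within $C_1/\Lambda$ of $(0,Y^*)$. Consequently $\cV<\Lambda$ and
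\[
D^2V_0=2\Lambda\operatorname{diag}\big(g(Y^*),\,DP(Y^*)^{\top}DP(Y^*)\big)+O(C_1)\ge\Lambda/(2B^2).
\]
Since $|Y^*|\ge1$, we also have $\partial_\tau^2\cV\ge\sigma^{-6}$. The mixed derivatives involving $\tau$ are $O(B)$ by \eqref{eq:nonreg}. Hence $D^2\cV\ge1$ in the scaled variables, and $D^2_\xi F\ge c\sigma^{10}$. Because $|\nabla F|<\beta^2$, the change of variables $\Theta$ gives $D_v^2F\ge c\sigma^{10}/2$.

By \eqref{eq:scaled}, $\cV>2\Lambda$ on the boundary of $\cI\cap\{|s|\le4B\}$. We have just seen that the points of this set with $\cV=2\Lambda$ are regular. The curve therefore never leaves $\cI\cap\{|s|\le4B,\ \cV\le2\Lambda\}$. This proves (i).

\medskip\noindent{\bf Output $1$: crossing the inner region.} Now $|Y_1-1|\le B|P|$. Hence $X\cdot\nabla g\ge|P|^2$ and $g\le\frac32|P|^2$, and
\[
X\cdot\nabla_YV_0\ge\Lambda(2+s^2)|P|^2-C_1|P| .
\]
At a non-regular point this forces $(2+s^2)|P|\le C_1/\Lambda$. Then $\Lambda sg=o(1)$, so $\partial_sV_0\le-1+o(1)$, which contradicts \eqref{eq:nonreg}. Thus all points of $\cI$ are regular, and the curve leaves $\cI$. On every face except $s^5=68\Lambda$ we have $\cV>2\Lambda$; on $\partial\cU$ this uses $|P|^2=100$. So the curve leaves through that face.

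Apart from $-s-s^5+\mathrm{Err}$, each term of \eqref{eq:scaled} is nonnegative and is either independent of $s$ or proportional to $s^2$. Therefore
\begin{equation}\label{eq:euler}
s\,\partial_s\cV\le2\cV+s-3s^5+s\,\partial_s\mathrm{Err}-2\,\mathrm{Err}.
\end{equation}
In $\cI$ this gives $\partial_s\cV\le-2s^4$ whenever $s^5\ge8\Lambda$ and $\cV\le2\Lambda$. By \eqref{eq:descent}, $\cV$ drops by at least $\int s^4\,ds=12\Lambda$ while $s^5$ goes from $8\Lambda$ to $68\Lambda$. Hence the curve enters
\[
\cO=\{\,|\xi|\le1,\ s\ge0,\ \cV\le-10\Lambda,\ \cT\le c\theta\,\}.
\]

\medskip\noindent{\bf Output $1$: amplification.} Put $\cN=s^5+|Y|^{10}+\tau^{10}+|Z|^2$. On $\cO$ we have $\sigma^{10}\cN\ge(|\xi|/2)^{10}$. We estimate $\cR$ by \eqref{eq:rem}. We estimate $\cT$ by \eqref{eq:T1} if $|\xi|\le1/(8p)$, and by $c\theta$ otherwise. With \eqref{eq:T2}, this gives
\[
|\mathrm{Err}|\le o(1+\cN),\qquad s\,\partial_s\mathrm{Err}\le o(1+\cN).
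\]
The inequality $\cV\le-10\Lambda$ now implies
\[
s^5\ge9\Lambda,\qquad L|Y|^{10}+L\tau^{10}+|Z|^2\le2s^5 .
\]
Since $\sigma^{10}s^5=y_0^5\le1$, the coordinates of $\xi$ other than $y_0$ have norm $O(p^{-2})$. By \eqref{eq:T3}, $y_0<1/2$. Thus $\cO$ meets neither $\{s=0\}$ nor $\{|\xi|=1\}$. By \eqref{eq:euler}, $\partial_s\cV\le-2s^4$ on $\cO$, so all its points are regular. The curve must therefore reach $\cT=c\theta$. Up to this moment $|F|=O(K)$, so by \eqref{eq:descent} the elapsed time is less than $\beta^{-5}$.

We return to the variable $v$. While $\|v\|_\infty\le7/2$, we have $|\nabla\langle H(v)\rangle|\le K$ and, by homogeneity, $|\nabla\cT|\ge M\cT/4$. The last quantity exceeds $4K$ when $\cT\ge c\theta$. Hence $\dot\cT\ge|\nabla\cT|(|\nabla\cT|-K-1)\ge1$ from now on. Since $\cT<4^M$ as long as $\|v\|_\infty\le7/2$, this proves (ii).
\end{proof}

\section{Application to equations of Swift-Hohenberg and Ohta-Kawasaki type}\label{sec:PDE}

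We now prove Theorem~\ref{thm:main}. Reduce the given problem to a pair $(\mathcal C,m)$ whose output is $1$ exactly when the answer is yes, and carry out the construction of Section~\ref{sec:comp}. Let $N=-W'$, where
\begin{equation}\label{eq:W}
W(u)=\varepsilon\big(H(u)-(u/A)^M\big)+\iota\,\varepsilon^2u^{M+2}.
\end{equation}
We take $\iota=0$ for the first assertion of the theorem and $\iota=1$ for the second. Put $R=4K^9$, and round $u_0$ within distance $1/R$ to an element of $E$ with rational cosine coefficients.

Below, $C_2$ denotes explicit bounds which have polynomially many bits and do not depend on $\varepsilon$. We choose $\log_2(1/\varepsilon)$ to be a sufficiently large polynomial in the input length. The whole instance is then computed in polynomial time. We use local existence, smoothing and the invariance principle for semilinear parabolic equations as in \cite{He}.

\subsection{Reduction to the critical eigenspace}\label{sec:red}

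For later use we allow an additional forcing $f$ in \eqref{eq:PDE} with $\|f(t)\|\le\varepsilon^2$. Write $u=v+w$ with $v\in E$ and $w\perp E$. As long as $\|v\|_\infty\le7/2$ and $\|w\|\le1/4$, the Banach algebra property gives
\[
\|N(u)\|\le\varepsilon C_2,\qquad\|N(u)-N(v)\|\le\varepsilon C_2\|w\| .
\]
For $k\notin\cS$, the number $|k|^2-\lambda$ is a nonzero integer, so
\[
(1+|k|)^3e^{-t(|k|^2-\lambda)^2}\le C_2\,t^{-3/4}e^{-t/2}.
\]
Variation of constants yields $\|w(t)\|\le e^{-t}/R+\varepsilon C_2$. Thus the condition $\|w\|\le1/4$ persists. After the time $t_1=\log(1/\varepsilon)$ we have $\|w\|\le\varepsilon C_2$. If $f=0$, the same multiplier bound gives
\begin{equation}\label{eq:w}
\|(-\Delta)^{-q/2}(\Delta+\lambda)w(t)\|\le\varepsilon C_2,\qquad t\ge t_1 .
\end{equation}
During $[0,t_1]$, the component $v$ moves by at most $\varepsilon C_2t_1\le1/R$. Afterwards, in the slow time $\varepsilon\lambda^q(t-t_1)$, it satisfies
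\[
|\dot v+\nabla F(v)|\le\varepsilon C_2\le\beta^3 .
\]
Hence Theorem~\ref{thm:ODE} applies to $v$. For the rest of this section, $f=0$.

\subsection{Global existence and convergence}

Suppose that the output is $0$. Then $\|u(t)\|$ is bounded, so $u$ is global, and $\|u(t)\|_\infty\le2$. Its $\omega$-limit set is a nonempty connected set of equilibria. Each of them has $\|w\|\le\varepsilon C_2$ and $|\nabla F(v)|\le\beta^3$, and hence $D^2F(v)\ge c\sigma^{10}/2$ by Theorem~\ref{thm:ODE}(i). In a direction $v'+w'$ with $v'\in E$ and $w'\perp E$, the second variation of $\cE$ is therefore at least
\[
\varepsilon\big(c\sigma^{10}/2-\varepsilon C_2\big)|v'|^2-\varepsilon C_2|v'|\,\|w'\|_{L^2}+\big((\lambda+1)^{-1}-\varepsilon C_2\big)\|w'\|_{L^2}^2 .
\]
This form is positive definite by the choice of $\varepsilon$. So these equilibria are linearly stable and isolated, and $u$ converges to one of them.

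\subsection{Blow-up and selection of a large pattern}

Suppose that the output is $1$, and consider the first time at which $\|v\|_\infty=7/2$. Then $|v(x)|/A\ge13/4$ on a set of inverse-polynomial measure. By \eqref{eq:w} and the choice of $M$,
\begin{equation}\label{eq:low}
\cE(u)\le\varepsilon\big(K-\cT(v)+\varepsilon C_2\big)\le-\varepsilon\,3^M .
\end{equation}
Since $\cE$ decreases, the bound $\cE\le-\varepsilon3^M$ persists as long as the solution exists.

Let $\iota=0$. We use the classical energy argument for blow-up, as in \cite{Ball}. The polynomial $2H-uH'$ is bounded by $6K$ on $[-4,4]$. By Chebyshev's bound on the growth of polynomials,
\[
|2H(u)-uH'(u)|\le6K\max(1,|u|/2)^{\deg H}\le6K\big(1+(u/A)^M\big),\qquad u\in\R .
\]
Hence $2W-uW'\ge\varepsilon((u/A)^M-6K)$. Put $\mathcal M=\langle|(-\Delta)^{-q/2}u|^2\rangle$, which is at most $\langle u^2\rangle$. Then
\[
\tfrac12\dot{\mathcal M}=-2\cE(u)+\langle2W(u)-uW'(u)\rangle\ge\varepsilon\langle(u/A)^M\rangle\ge\varepsilon A^{-M}\mathcal M^{M/2},
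\]
and the solution cannot be global.

Let $\iota=1$. All solutions are then global, because their $H^2$ norm, which controls $\|u\|$, stays bounded on bounded time intervals. For $q=0$ this follows from the energy. For $q=1$ the energy bounds $u$ in $H^1$. Since $W''$ is bounded below, the equation for $u_t$ and Gronwall's inequality bound $u_t$ in $H^{-1}$ away from $t=0$. Testing \eqref{eq:PDE} against $u$ then bounds $\Delta u$ in $L^2$.

Finally, $\|u\|_\infty\le5/2$ implies $\cE(u)\ge-\varepsilon(K+(13/5)^M)$, which is incompatible with \eqref{eq:low}. So $\|u(t)\|_\infty>5/2$ for all large $t$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Integration in polynomial space}\label{sec:upper}

A rigorous integrator draws conclusions which survive a small defect in the equation. We show that, for such conclusions over exponentially long times, the lower bound is sharp.

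The input of the \emph{robust escape problem} is an instance together with an integer $h\ge1$ in unary. We require that $\lambda$ and the frequencies of $u_0$ are at most $h$, that $\|u_0\|_\infty\le2$, and that $\sum_i|N_i|(2h)^i\le h$, where $N=\sum N_iu^i$. A \emph{pseudo-solution} starts at $u_0$ and solves \eqref{eq:PDE} with an added forcing of norm at most $2^{-h}$. It is stopped at time $2^h$, or earlier if $\|u\|_\infty$ reaches $3$. We are promised that all pseudo-solutions satisfy $\|u\|\le h$, and that either all of them keep $\|u\|_\infty\le2$ or all of them reach $3$. The task is to decide which case holds.

\begin{thm}[\bf Completeness]\label{thm:complete}
For $q=0$ and for $q=1$, the robust escape problem is $\PSPACE$-complete.
\end{thm}

\begin{proof}
For hardness, take the instances of Section~\ref{sec:PDE} with $h=3\log_2(1/\varepsilon)$. We have $\sum|N_i|(2h)^i\le\varepsilon C_2(2h)^{M+1}\le h$ when $h$ is a large enough polynomial. The promise follows from Section~\ref{sec:red} and Theorem~\ref{thm:ODE}, since $\|u\|\le4p\le h$ and $t_1+(\beta^{-5}+4^M)/\varepsilon\le2^h$.

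For the upper bound, let $J_0$ be a large constant multiple of $h$, and introduce the Banach algebra norm
\[
\|u\|_*=\sum_k|\hat u_k|(3/2)^{|k|/J_0}.
\]
Choose a polynomially large $J\ge J_0$ with $h|k|^2(2/3)^{|k|/J_0}\le2^{-h-1}$ for all $|k|>J$. Apply Euler's method to the Galerkin system on the modes $|k|\le J$. With a step size and a rounding precision of polynomially many bits, the resulting polygon solves this system with defect at most $2^{-h-1}$ in $\|\cdot\|_*$, as long as $\|u\|_*\le2h$.

Under that condition $\|N(u)\|_*\le h$, so the discarded modes add a defect of at most $2^{-h-1}$ in $\|\cdot\|$. The polygon is thus a pseudo-solution, and $\|u\|\le h$ by the promise. The modes $|k|\le J_0$ then contribute at most $3h/2$ to $\|u\|_*$. The other modes start from zero and contribute at most
\[
(h+1)\int_0^\infty\sup_{|k|>J_0}|k|^2e^{-t|k|^4/4}\,dt=O(h/J_0^2)<h/2 .
\]
So $\|u\|_*<2h$ persists until the pseudo-solution is stopped. It suffices to store the current coefficients and the time, and to test at each step, on a fine grid, whether $\|u\|_\infty$ exceeds $5/2$. This takes polynomial space.
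\end{proof}

\section*{Conclusion}

We have shown that scalar, spatially homogeneous gradient flows on a three-dimensional box can carry out any polynomial-space computation, and can report the result through blow-up or through the selected pattern. Their variational structure therefore offers no general shortcut past the transient. In the worst case, and up to polynomial reductions, the robust finite-time problem is exactly as hard as polynomial-space computation.

Three questions remain. The first is whether hardness holds in one or two dimensions, where the eigenspaces of the Laplacian are too small for our polynomial-time construction. The second is whether it holds for a fixed nonlinearity, such as the cubic one, with the computation encoded in the box and the initial condition. The third is whether global existence for \eqref{eq:PDE} is decidable at all when no robustness is promised.

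\end{document}
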